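# Exact phase boundary and repeated revivals of the disorder-induced Chern insulator in the anisotropic Harper–Hofstadter–Hatsugai model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously where an Aubry–André potential turns the trivial phase of the half-filled Harper–Hofstadter–Hatsugai (HHH) model into a Chern insulator. The hopping is anisotropic, and the potential may have any amplitude below the self-dual value. For the two-dimensional golden-mean potential, the phase boundary converges to the top of the almost Mathieu spectrum in the anisotropic limit. At a fixed staggered potential on the trivial side of the clean transition, raising the amplitude produces arbitrarily many revivals of the Chern insulator, each with a spectral gap. For a unidirectional potential and weakly coupled chains we obtain the whole phase diagram: a Chern insulator at almost every point of the almost Mathieu spectrum, and a trivial insulator in every gap.

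## I. Introduction

How far can a potential that is not weak move a topological phase boundary? Disorder can turn an ordinary insulator into a topological one [1]. The usual explanation is a Born renormalization of the Dirac mass [2], which is controlled only when the potential is a small correction.

Kuno [3] studied this effect numerically in the HHH model [4] with equal hopping amplitudes. With a golden-mean Aubry–André potential, he found that the Chern insulator (CI) extends beyond the clean transition at staggered potential $\Delta=2$. The induced phase appeared to have a true gap, and raising the amplitude gave one revival, trivial → CI → trivial. Quasi-periodically induced phases have since been found numerically in other two-dimensional models [5–8], and multiple revivals in chains [9].

The rigorous results known to us concern other regimes. Bal [10] derives the Born mechanism by homogenization for continuum operators with rapidly oscillating potentials. Panati, Rojas-Molina and Rossi [11] prove delocalization in random Chern insulators. Renormalization-group methods establish the stability of Weyl points, Ising criticality and edge transport under weak quasi-periodic modulation [12].

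Here we treat the potential of Ref. [3] in infinite volume, with no expansion in its amplitude. Instead, we take the hopping to be anisotropic. We obtain an exact formula for the limiting phase boundary, prove that the induced phase is gapped, and show that the number of revivals is unbounded.

The argument is a coupled-wire construction [13] with quasi-periodic wires. Its closest antecedent is the observation of DeGottardi, Sen and Vishveshwara [14] that the phase diagram of a weakly paired Kitaev chain reflects the spectrum of the unpaired chain. Their argument uses a similarity transformation of the zero-mode equation. Here we must instead open a two-dimensional bulk gap, and the matrix elements that open it could vanish.

Section II defines the model. Section III expresses the Chern number through Bloch waves of one chain, and Sec. IV states the phase diagrams. Section V controls the gap near the phase boundary, and Sec. VI completes the proof for the two-dimensional potential. Section VII discusses the scope of the results.

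## II. Model

On $\ell^2(\mathbb Z^2)$ let $(X\psi)_{m,n}=\psi_{m-1,n}$, $(Y\psi)_{m,n}=\psi_{m,n-1}$ and $S=(-1)^m$. Set the $y$-hopping $t_b=1$. After the gauge transformation $Y\to iY$, the half-flux HHH Hamiltonian of Ref. [3] is

$$
H=-t_a(X+X^*)+S(Y+Y^*-\Delta)+it_c\,S(X-X^*)(Y-Y^*)+U+W, \tag{1}
$$

$$
U=\tfrac{V_x}{2}\cos(\alpha m+\phi),\qquad W=\tfrac V2\cos(\alpha n+\theta),\qquad \alpha=\pi(\sqrt5-1).
$$

The potential of Ref. [3] has $V_x=V$ and $\phi=\theta$. Our results hold for all phases. Conjugation by $SX$, followed by complex conjugation, maps $H$ to $-H$ with shifted phases. Zero energy is therefore half filling.

Call $H$ *gapped* if it is invertible. Its Chern number $C_N$ is then the index of $\Pi\frac{m+in}{|m+in|}\Pi$ on the range of the Fermi projection $\Pi$ [15]. It is constant along norm-continuous paths of gapped operators of bounded range, and it vanishes for real operators. We fix its sign so that the clean model with $|\Delta|<2$ has $C_N=\operatorname{sgn}(t_at_c)$. *Trivial* means gapped with $C_N=0$, and *CI* means gapped with $C_N\neq0$. In the theorems, $t_a,t_c>0$.

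If $U=0$, the momentum $p\in[0,\pi)$ along $x$ is conserved. On amplitudes $(u,v)$ for even and odd columns, $H$ acts as the real operator

$$
M(s,\tau)=\begin{pmatrix}h_+-\Delta&K\\K^T&-(h_--\Delta)\end{pmatrix},\qquad K=s+\tau(Y-Y^*). \tag{2}
$$

Here $s=-2t_a\cos p$, $\tau=2t_c\sin p$, and $h_\pm=Y+Y^*\pm W$. The $h_\pm$ are almost Mathieu operators with phases $\theta$ and $\theta+\pi$, self-dual at $V=4$.

Let $\Sigma_V$ be their common spectrum and let $E_*(V)=\max\Sigma_V$. Write $\theta_n=\theta+n\alpha$. Trial functions in the span of $1$ and $\cos\theta_n$ give

$$
E_*(V)\ge 1+\cos\alpha+\sqrt{(1-\cos\alpha)^2+V^2/8}. \tag{3}
$$

Since $E_*$ is convex and $E_*(0)=2$, it is strictly increasing. Equation (3) also gives $E_*(4)>2.5$.

The transfer matrix of $h_+$ at energy $E$ is

$$
A(\theta)=\begin{pmatrix}E-\frac V2\cos\theta&-1\\1&0\end{pmatrix}.
$$

Its rotation number is $\rho(E,V)=\pi(1-\mathcal N)$, where $\mathcal N$ is the integrated density of states. It is continuous and vanishes exactly for $E\ge E_*$. It is locally constant exactly off $\Sigma_V$, and there $2\rho\in\alpha\mathbb Z+2\pi\mathbb Z$.

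Call $E$ a *Bloch energy* if $(h_+-E)f=0$ has, for all $\theta$, a solution

$$
f_n=e^{ikn}F(\theta_n),\qquad 2k\notin\alpha\mathbb Z+2\pi\mathbb Z,\qquad \operatorname{Im}(\bar f_nf_{n+1})=1, \tag{4}
$$

with $F$ analytic and $2\pi$-periodic. We use four known facts for $0<V<4$.

* **(F1)** $\Sigma_V$ has measure $4-V$, and almost every $E\in\Sigma_V$ is a Bloch energy [16, Theorem A, Remark 1.5 and Sec. 1.1].
* **(F2)** Every $\rho\in(0,\pi)$ with $2\rho\in\alpha\mathbb Z+2\pi\mathbb Z$ is taken on an open gap [17, Theorem 1.1].
* **(F3)** At $E=E_*$ there is an analytic $B_0:\mathbb R/2\pi\mathbb Z\to PSL(2,\mathbb R)$ such that $B_0(\theta+\alpha)^{-1}A(\theta)B_0(\theta)$ is constant, upper triangular and unipotent up to sign [17, Theorem 1.4, combined with 18].
* **(F4)** $\rho(\cdot,V)$ is absolutely continuous [19].

For real $x$, put $\|x\|=\operatorname{dist}(x,2\pi\mathbb Z)$. The golden mean satisfies $\|l\alpha\|\ge c_1/|l|$ for $l\ne0$, and $\|q\alpha\|\le c_2/q$ for Fibonacci numbers $q$.

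## III. Chern number from Bloch waves

Let $\langle\cdot\rangle$ denote the mean over $n$. For $k$ as in (4) and continuous $G$, the averages of $G(\theta_n)$ and $e^{\pm2ikn}G(\theta_n)$ over $N$ consecutive sites tend to $\int G\,d\theta/2\pi$ and $0$, respectively. The convergence is uniform in the phase, in the starting site, and for $G$ in compact sets.

We first open a gap by averaging, in the spirit of Moser and Pöschel [20]. Variable hoppings are allowed because we need them for a deformation below.

**Lemma 1.** *Let $J_\pm$ be real Jacobi operators with hoppings $b_n^\pm>0$, and let $K$ be real and tridiagonal. Assume that all coefficients are continuous functions of $\theta_n$. Suppose that $J_\pm f^\pm=0$, where $f_n^\pm=e^{ikn}F_\pm(\theta_n)$, the $F_\pm$ are continuous, $k$ is as in (4), and $b_n^\pm\operatorname{Im}(\bar f_n^\pm f^\pm_{n+1})=1$. If $\zeta=\langle\bar f^+Kf^-\rangle\ne0$, then for small $\varepsilon>0$,*

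$$
\left\|\begin{pmatrix}J_+&\varepsilon K\\ \varepsilon K^T&-J_-\end{pmatrix}\psi\right\|\ge c\,\varepsilon\|\psi\|.
$$

*For fixed $k$, the constants are uniform on compact families of such data.*

*Proof.* It suffices to take $\psi=(u,v)$ real. Let $r=(r^+,r^-)$ be its image, and define

$$
x_n=b_n^+(\bar f_n^+u_{n+1}-\bar f_{n+1}^+u_n),\qquad y_n=b_n^-(\bar f_n^-v_{n+1}-\bar f_{n+1}^-v_n).
$$

Then $u_j=\operatorname{Im}(x_nf_j^+)$ and $v_j=\operatorname{Im}(y_nf_j^-)$ for $j=n,n+1$. Hence $w=(x,y)$ has norm comparable to that of $\psi$. With $\nabla x_n=x_n-x_{n-1}$,

$$
\nabla x_n=\bar f_n^+(r^+-\varepsilon Kv)_n,\qquad \nabla y_n=\bar f_n^-(\varepsilon K^Tu-r^-)_n. \tag{5}
$$

In particular, $\|\nabla w\|\le C(\varepsilon\|w\|+\|r\|)$.

Substitute $(Kv)_n=\operatorname{Im}(y_n(Kf^-)_n)+O(|\nabla w_n|)$ in (5), and likewise for $K^Tu$. The terms in $\bar x_n,\bar y_n$ carry a factor $e^{-2ikn}$, so their coefficients have mean zero. The mean coefficients of the other terms give the system

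$$
\nabla x=\tfrac{i\varepsilon}2\zeta y,\qquad \nabla y=-\tfrac{i\varepsilon}2\bar\zeta x.
$$

To first order, $Q=\operatorname{Im}(\bar\zeta x\bar y)$ increases by $\varepsilon|\zeta|^2|w|^2/2$ per step along this system.

Summing the exact increments of $Q_n$ over $\mathbb Z$ therefore gives

$$
0=\varepsilon\sum_n\mathcal B_n(w_n)+O\big(\|w\|\|r\|+\varepsilon\|w\|\|\nabla w\|+\|\nabla w\|^2\big),
$$

where the real quadratic forms $\mathcal B_n$ have mean $|\zeta|^2|\cdot|^2/2$. Fix $N$ so that every average of $N$ consecutive forms is at least $|\zeta|^2|\cdot|^2/4$. Replacing $\mathcal B_n$ by such an average changes the sum by $O(N\|w\|\|\nabla w\|)$. Thus

$$
\tfrac14\varepsilon|\zeta|^2\|w\|^2\le C\big(\varepsilon^2\|w\|^2+\|w\|\|r\|+\|r\|^2\big),
$$

which proves the bound. ∎

For a Bloch energy $\Delta$, take $f^+=f$ and $f^-_n=e^{ikn}F(\theta_n+\pi)$. Writing $F=\sum_jF_je^{ij\theta}$, we obtain two real overlaps:

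$$
Z=\langle\bar f^+f^-\rangle=\sum_j(-1)^j|F_j|^2,
$$

$$
Z'=\langle\bar f^+\,i(Y-Y^*)f^-\rangle=2\sum_j(-1)^j|F_j|^2\sin(k+j\alpha).
$$

**Proposition 2.** *Let $\Delta$ be a Bloch energy with $ZZ'\ne0$. For small $|s|+|\tau|$,*

$$
\|M(s,\tau)\psi\|\ge c(|s|+|\tau|)\|\psi\|. \tag{6}
$$

*For $U=0$ and small $t_a,t_c$, the operator $H$ is gapped and*

$$
C_N=\operatorname{sgn}(ZZ').
$$

*Proof.* The coupling in (2) has $\zeta=sZ-i\tau Z'$, so (6) follows from Lemma 1. To compute $C_N$, we deform the chains to free ones while keeping $\zeta$ fixed.

By (4), $F$ has no zeros. If its winding number is $j$, replace $(k,F)$ by $(k+j\alpha,e^{-ij\theta}F)$. This preserves $ZZ'$ and lets us write $F=e^g$ with $g$ periodic. For a suitable representative of $k$ modulo $2\pi$, (4) implies

$$
k+\operatorname{Im}[g(\theta+\alpha)-g(\theta)]\in(0,\pi).
$$

Averaging gives $k\in(0,\pi)$. By convexity, the same inclusion holds with $g$ replaced by $\lambda g$ for $0\le\lambda\le1$.

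Define $f^\pm$ using $e^{\lambda g}$ in place of $F$. For each sign, set

$$
b_n=\frac1{\operatorname{Im}(\bar f_nf_{n+1})}>0,\qquad d_n=-\frac{b_nf_{n+1}+b_{n-1}f_{n-1}}{f_n}.
$$

Then $d_n$ is real, and the Jacobi operator $J^\lambda_\pm$ with hopping $b$ and diagonal $d$ annihilates $f^\pm$. The endpoints are $J_\pm^1=h_\pm-\Delta$ and $J_\pm^0=(Y+Y^*-2\cos k)/\sin k$.

The numbers $f_n^-$ and $f_{n-1}^-$ span $\mathbb C$ over $\mathbb R$. For each $\zeta$ there is therefore a unique real operator $R_\lambda(\zeta)=r_0(\theta_n)+r_1(\theta_n)Y$ such that

$$
(R_\lambda(\zeta)f^-)_n=\zeta f_n^+/|f_n^+|^2.
$$

It depends continuously on $\lambda$, and $\langle\bar f^+R_\lambda(\zeta)f^-\rangle=\zeta$.

Write $K=sK_1+\tau K_2$ and deform in three stages.

1. At $\lambda=1$, interpolate $(K_1,K_2)$ linearly to $(R_1(Z),R_1(-iZ'))$.
2. Decrease $\lambda$ to $0$, using $J_\pm^\lambda$ and $(R_\lambda(Z),R_\lambda(-iZ'))$.
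3. Interpolate $(K_1,K_2)$ linearly to $\big(Z,\frac{Z'}{2\sin k}(Y-Y^*)\big)$.

Throughout, $\zeta=sZ-i\tau Z'$. For small $t_a,t_c$, Lemma 1 makes this a gapped path of finite-range operators on $\mathbb Z^2$. Its endpoint is a positive multiple of the clean model with $\Delta=2\cos k$ and hoppings $t_aZ\sin k$ and $t_cZ'/2$. That model has Chern number $\operatorname{sgn}(ZZ')$. ∎

The overlaps are alternating sums, so it is not evident that they are nonzero. We prove this by continuing them to complex energy.

**Proposition 3.** *There is a continuous function $\Phi(z,V)$ for $\operatorname{Im}z<0$, holomorphic and not identically zero in $z$, with the following property. At every Bloch energy, $\Phi$ has a nontangential limit equal to a nonzero multiple of $ZZ'$. Consequently, for each $0<V<4$, $ZZ'\neq0$ at almost every energy in $\Sigma_V$.*

*Proof.* Let $m(\theta,z)=u_1/u_0$, where $u$ solves $h_+u=zu$ and decays at $+\infty$. This Weyl function has positive imaginary part for real $\theta$. By a Neumann series, it is jointly holomorphic near real $\theta$.

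The bound on $\|l\alpha\|$ lets us solve, by Fourier series,

$$
\log m(\theta,z)=ik_z+g_z(\theta+\alpha)-g_z(\theta),\qquad \textstyle\int g_z=0.
$$

Put $F_z=e^{g_z}$, and let $\Phi$ be the product of

$$
\int F_z(-\theta)F_z(\theta+\pi)\frac{d\theta}{2\pi}
$$

and

$$
-i\int F_z(-\theta)\big[e^{ik_z}F_z(\theta+\pi+\alpha)-e^{-ik_z}F_z(\theta+\pi-\alpha)\big]\frac{d\theta}{2\pi}.
$$

As $z\to-i\infty$, we have $zm\to1$ uniformly on a strip. Hence $\Phi\sim iz$, and $\Phi\not\equiv0$.

Let $E$ be a Bloch energy, with $F=e^g$ as above. Continue $f$ and $\bar f$ analytically to a thin closed strip in $\theta$, and call the second continuation $f^\sharp$. For a solution at $z=E+\omega$, write

$$
(u_n,u_{n+1})=x_n(f_n,f_{n+1})+y_n(f_n^\sharp,f^\sharp_{n+1}).
$$

Variation of constants gives

$$
\binom{x_n}{y_n}=\left[1+\frac\omega{2i}\begin{pmatrix}f_nf_n^\sharp&(f_n^\sharp)^2\\-f_n^2&-f_nf_n^\sharp\end{pmatrix}\right]\binom{x_{n-1}}{y_{n-1}}.
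$$

Throughout the strip, the inner matrix has mean $\operatorname{diag}(\mu,-\mu)$, where $\mu=\int|F|^2d\theta/2\pi>0$. For $|\xi|\le1$, $N$ backward steps thus act on $\xi=y/x$ by

$$
\xi\mapsto(1-iN\mu\omega)\xi+O\big(N|\omega|\eta_N+N^2|\omega|^2\big),\qquad \eta_N\to0.
$$

Fix $\eta>0$ and a sector $|\omega|\le C|\operatorname{Im}\omega|$ in the lower half-plane. For large $N$ and then small $\omega$, this map sends the disc $|\xi|\le\eta$ into itself.

Start with $\xi_{jN}=0$ and let $j\to\infty$. For real $\theta$, the resulting ratios $u_1/u_0$ converge to $m$, because the starting ratio lies in the upper half-plane. By Vitali's theorem they converge inside the strip as well. Since $\eta$ is arbitrary, $m(\theta,z)\to e^{ik}F(\theta+\alpha)/F(\theta)$ uniformly on a strip as $z\to E$ nontangentially. Hence $k_z\to k$, and $F_z$ converges uniformly to a nonzero multiple of $F$.

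Because the cosine is even, $e^{-ikn}F(-\theta_n)$ is also a solution at $E$. Its Wronskian with $\bar f$ has the form $e^{-2ikn}G(\theta_n)$ and is independent of $n$, so it vanishes by (4). Thus $F(-\theta)$ is a nonzero constant times $\overline{F(\theta)}$, which identifies the limit of $\Phi$.

Finally, by the Luzin–Privalov theorem [21], a nonzero holomorphic function cannot have nontangential limit zero on a set of positive measure. Together with (F1), this proves the last claim. ∎

## IV. Disorder phase diagram of the HHH model

A statement holds *in the anisotropic limit* if, for each sufficiently small $t_c$, it holds for all sufficiently large $t_a$.

**Theorem 1.** *Let $V_x=V$.*

*(a) Fix $0<V<4$ and $\eta>0$. In the anisotropic limit, $H$ is trivial for all $\Delta\ge E_*(V)+\eta$, and it is a CI with $|C_N|=1$ for some $\Delta\in(E_*(V)-\eta,E_*(V))$. Thus the outer boundary of the CI phase converges to*

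$$
\boxed{\ \Delta_c(V)=E_*(V)>2.\ }
$$

*(b) For almost every $\Delta\in(2,E_*(4))$, the following holds. Define $V_0$ by $E_*(V_0)=\Delta$. There is a sequence $V_1>V_2>\cdots\downarrow V_0$ such that, for every $\ell$, in the anisotropic limit $H$ is*

* *a CI with $|C_N|=1$ at $V=V_1,V_3,\dots,V_{2\ell-1}$;*
* *trivial at $V=V_2,V_4,\dots,V_{2\ell}$.*

*If instead $V_x=0$, both parts hold for small $t_c$ and every $t_a>0$, including $t_a=t_b=1$.*

All these phases are gapped, so each occupies an open set of parameters. The interval in (b) contains $(2,2.5]$, where the clean model is trivial.

For weakly coupled chains we can also describe the interior of the diagram.

**Theorem 2.** *Let $V_x=0$ and $0<V<4$.*

*(a) For every $\Delta\notin\Sigma_V$, $H$ is trivial when $t_a,t_c$ are small.*

*(b) For almost every $\Delta\in\Sigma_V$, $H$ is a CI when $t_a,t_c$ are small. It has $C_N=\operatorname{sgn}(ZZ')$ and a gap of at least $c\min(t_a,t_c)$.*

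*(c) As $t_a,t_c\to0$, the measure of $\{\Delta\ge0:H\text{ is a CI}\}$ tends to $(4-V)/2$.*

*Proof of Theorem 2.* In (a), the decoupled operator is real and gapped, and small hoppings preserve the gap. Part (b) follows from Propositions 2 and 3.

For (c), the hoppings between columns anticommute with $S$. Hence, for any $V_x\ge0$,

$$
\operatorname{Re}(S\psi,H\psi)\le(E_*+V_x/2-\Delta)\|\psi\|^2. \tag{7}
$$

If $\Delta>E_*+V_x/2$, then $H$ stays gapped as $t_c\to0$, so it is trivial. The sets in (c) are therefore uniformly bounded. Apply dominated convergence, (F1), and the symmetry $\Sigma_V=-\Sigma_V$. ∎

## V. Bulk gap near the phase boundary

Theorem 1 requires a gap for every $s$, whereas Lemma 1 covers only small $s$. We bridge this difference by conjugating the transfer matrices of $h_+$ and $h_-$ to each other.

Fix $0<V_0<4$ and $\Delta_0=E_*(V_0)$. The first column of $B_0$ in (F3) generates a real almost periodic solution at energy $\Delta_0$. Since $\Delta_0-h_+\ge0$, Sturm oscillation theory allows it at most one node. A node of an almost periodic solution would recur, so there is none, for any $\theta$.

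We may therefore take $B_0$ to be $SL(2,\mathbb R)$-valued and of degree zero, with first column $(\chi(\theta),\chi(\theta-\alpha))^T$ and $\chi>0$. Define

$$
T^0(\theta)=B_0(\theta+\pi)B_0(\theta)^{-1},\qquad \chi_n^+=\chi(\theta_n),\qquad \chi_n^-=\chi(\theta_n+\pi).
$$

Then $T^0(\theta_n)$ maps $(\chi_n^+,\chi_{n-1}^+)^T$ to $(\chi_n^-,\chi_{n-1}^-)^T$.

For a small fixed $\kappa>0$, we use two sets of rotation numbers:

$$
\mathcal D=\{\rho\in(0,\pi):\|2\rho-l\alpha\|\ge\kappa|l|^{-3}\text{ for all }l\ne0\},
$$

$$
\mathcal R=\{\|q\alpha\|:q\text{ a Fibonacci number}\}.
$$

If $\rho<\eta$, the condition defining $\mathcal D$ is automatic for $|l|\le c_1/(4\eta)$. The remaining $l$ exclude measure $O(\eta^2)$. Hence $\mathcal D\cap(0,\eta)$ has positive measure for every $\eta>0$.

Put $\delta=|\Delta-\Delta_0|+|V-V_0|$, and let $A$ be the transfer matrix at $(\Delta,V)$.

**Lemma 4.** *If $\delta$ is small and $\rho(\Delta,V)\in\mathcal D\cup\mathcal R$, there is a continuous periodic $SL(2,\mathbb R)$-valued function $T$ such that*

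$$
T(\theta+\alpha)A(\theta)=A(\theta+\pi)T(\theta). \tag{8}
$$

*Moreover, $T\to T^0$ uniformly as $\delta\to0$. If $\rho\in\mathcal D$, then $\Delta$ is a Bloch energy.*

The proof is a local KAM argument and is given in the Appendix.

**Lemma 5.** *Under the hypotheses of Lemma 4, with $\delta$ sufficiently small,*

$$
\|M(s,0)\psi\|\ge c\min(|s|,1)\|\psi\|\qquad\text{for all real }s.
$$

*Proof.* Take a real unit vector $\psi=(u,v)$ with image $r=(r^+,r^-)$. Then

$$
(h_+-\Delta)u=r^+-sv,\qquad (h_--\Delta)v=su-r^-. \tag{9}
$$

Write $\vec u_n=(u_n,u_{n-1})^T$, likewise $\vec v_n$, and $T_n=T(\theta_n)$. Define

$$
\tilde u_n=(T_n\vec u_n)_1,\qquad \tilde v_n=(T_{n+1}^{-1}\vec v_{n+1})_2.
$$

By (8) and $\det T=1$, the quantity $Q_n=\det(T_n\vec u_n,\vec v_n)$ satisfies

$$
Q_{n+1}-Q_n=\tilde v_n\,((h_+-\Delta)u)_n-\tilde u_n\,((h_--\Delta)v)_n.
$$

Summing over $n$ and using (9) gives the exact identity

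$$
s\big[(u,\tilde u)+(v,\tilde v)\big]=(r^+,\tilde v)+(r^-,\tilde u). \tag{10}
$$

It remains to show that the bracket is positive. The terms containing $s$ cancel when (9) is paired with $u$ and $v$, so

$$
(u,(\Delta-h_+)u)+(v,(\Delta-h_-)v)\le\|r\|.
$$

Write $u=\chi^+\hat u$ and $v=\chi^-\hat v$. At $(\Delta_0,V_0)$, the first quadratic form equals $\sum_n\chi_n^+\chi_{n+1}^+(\hat u_{n+1}-\hat u_n)^2$, and similarly for the second. Changing the parameters costs at most $\delta$. Hence

$$
\|\nabla\hat u\|^2+\|\nabla\hat v\|^2\le C(\delta+\|r\|),
$$

uniformly in $s$.

The mapping property of $T^0$ now shows that $\tilde u=\chi^-\hat u$ and $\tilde v=\chi^+\hat v$, up to $\ell^2$ errors of size $O(\sqrt{\delta+\|r\|}+\|T-T^0\|_\infty)$. Since $\chi^+\chi^-$ is bounded below, the bracket in (10) exceeds a positive constant when $\delta$ and $\|r\|$ are small. Thus either $\|r\|\ge c$ or $\|r\|\ge c|s|$. ∎

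## VI. Disorder-induced CI for the two-dimensional potential

We now prove Theorem 1. Consider two kinds of points $(\Delta,V)$ with $\delta$ small enough for Lemma 5:

* type I, with $\rho\in\mathcal D$ and $ZZ'\ne0$;
* type II, with $\rho\in\mathcal R$ and $\Delta\notin\Sigma_V$.

**Step 1: the case $U=0$.** At a type I point, combine (6) for small $s$, Lemma 5 for intermediate $s$, and $\|M\psi\|\ge(|s|-C)\|\psi\|$ for large $s$. Since $\|M(s,\tau)-M(s,0)\|\le2|\tau|$, there is $\tau_0>0$ such that (6) holds for all $s$ and all $|\tau|\le\tau_0$.

At a type II point, $M(0,0)$ is invertible. The same argument gives $\|M\psi\|\ge c(1+|s|)\|\psi\|$ for $|\tau|\le\tau_0$.

In both cases $H$ is gapped for all $t_a>0$ and $0<t_c\le\tau_0/2$. Its Chern number is therefore the weak-coupling value, which is $\pm1$ for type I and $0$ for type II.

**Step 2: adding $U$.** Fix such a $t_c$, take $t_a\ge1$ with $t_a\ge t_c$, and let $G$ be the inverse of $H-U$. On the fibers, $|s|+|\tau|\ge2t_c$, and the operator $\Lambda=1+t_a|X+X^*|$ acts as $1+|s|$. Step 1 gives $\|G\Lambda\|\le C$, with $C$ independent of $t_a$.

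The potential $U$ shifts the momentum $p$ by $\pm\alpha$. Since $\alpha\notin\pi\mathbb Z$, the sum $|\cos p|+|\cos(p+\alpha)|$ is bounded below. Therefore

$$
\|\Lambda^{-1}U\Lambda^{-1}\|\le C/t_a,\qquad \|(UG)^2\|\le\|U\|\,\|GUG\|\le C/t_a.
$$

For large $t_a$, the operator $1+\lambda UG$ is invertible for all $\lambda\in[0,1]$. Switching on $U$ thus preserves both the gap and $C_N$.

**Step 3: part (a).** Take $V=V_0$. By (F4), the energies just below $E_*$ with $\rho\in\mathcal D$ have positive measure. By Proposition 3, almost all of them are of type I. This gives the required CI.

For $\Delta\ge E_*+\eta$ and $U=0$, (7) gives triviality and a gap of at least $\eta$. Hence $\|M\psi\|\ge c(1+|s|)\|\psi\|$ on all fibers, uniformly for $\Delta\le E_*+V/2+1$, and Step 2 applies. Larger $\Delta$ are covered by (7) with $U$ included.

**Step 4: part (b).** We must find points of both types on one line of fixed $\Delta$, with $V\downarrow V_0$. On this line $\rho$ is continuous, vanishes at $V_0$, and is positive for $V>V_0$.

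For type II, take the gap with rotation number $\|q\alpha\|$. By (F2) it is open for all $0<V<4$. Its endpoints are continuous, because the potential changes by at most $|V-V'|/2$ in norm. At $V_0$ the energy $\Delta$ lies above this gap. At $V_0+\eta$ it lies below the gap once $q$ is large. So $\Delta$ is the midpoint of the gap at some $V\in(V_0,V_0+\eta)$.

For type I, each $\rho\in\mathcal D$ is taken at a unique energy $E(\rho,V)$, which is $\frac12$-Lipschitz in $V$. Consider the Borel set

$$
\mathcal E=\Big\{(\rho,V)\in\mathcal D\times(0,4):\lim_{y\downarrow0}\Phi(E(\rho,V)-iy,V)=0\Big\}.
$$

For each $V$, its section is null by (F1), Proposition 3 and (F4). By Fubini's theorem, we can choose $\rho_j\in\mathcal D$ tending to $0$ such that each set $\mathcal E_j=\{V:(\rho_j,V)\in\mathcal E\}$ is null. The Lipschitz images $E(\rho_j,\mathcal E_j)$ are then null as well.

Let $\Delta\in(2,E_*(4))$ lie outside their union. By continuity, $\rho(\Delta,V)=\rho_j$ at a sequence of amplitudes tending to $V_0$ from above. For large $j$ these are Bloch energies by Lemma 4, and they have $ZZ'\ne0$ because they lie outside $\mathcal E$. They are therefore of type I.

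Interlace the two sequences to obtain $V_1>V_2>\cdots$, and apply Steps 1 and 2 to the first $2\ell$ points. If $V_x=0$, Step 2 is unnecessary, so there is no condition on $t_a$. ∎

## VII. Discussion and conclusion

In the anisotropic regime, the gapped disorder-induced CI observed in Ref. [3] exists in infinite volume at every amplitude $0<V<4$. Its outer boundary is $E_*(V)$, which contains all orders in $V$ and lies beyond $2.5$ as $V\to4$. The number of revivals grows without bound, because gaps of the almost Mathieu spectrum accumulate at its top. Inside such a gap the chains insulate on their own. At the Bloch energies between the gaps they conduct, and the interchain hopping opens a topological gap.

The proof does not reach the isotropic point $t_a=t_b=t_c$ simulated in Ref. [3], and its thresholds on the hoppings are not explicit. In Theorem 1, large $t_a$ controls $U$, while $W$ is treated without expansion. Independent random disorder, interactions and amplitudes $V\ge4$ are not covered. We also leave open whether $ZZ'$ can be negative, which would give a Chern number opposite to that of the clean model.

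## Appendix: Conjugacy between the two chains

Write $|\cdot|_r$ for the supremum norm on $|\operatorname{Im}\theta|<r$. We need the following form of the Dinaburg–Sinai iteration [18,22].

**Lemma 6.** *Let $A_0\in SL(2,\mathbb R)$ lie in a fixed bounded set. Let $f$ be real analytic and $sl(2,\mathbb R)$-valued, with $|f|_r\le\varepsilon\le cr^{40}$ and $r\le1$. Let $L\le\infty$, and suppose that the rotation number $\rho$ of $A_0e^f$ satisfies $\|2\rho-l\alpha\|\ge\kappa|l|^{-3}$ for $0<|l|<L$. Then there are a real analytic $B$ and a constant $A'$ such that*

$$
B(\theta+\alpha)^{-1}A_0e^{f(\theta)}B(\theta)=A'e^{f'(\theta)},
$$

$$
|B-1|_{r/2}\le\varepsilon^{1/2},\qquad \|A'-A_0\|\le\varepsilon^{1/2},\qquad |f'|_{r/2}\le e^{-(rL/4)^{1/3}}.
$$

*In particular, $f'=0$ if $L=\infty$.*

*Proof.* Put

$$
\varepsilon_i=\varepsilon^{(3/2)^i},\qquad r_i=\tfrac r2(1+2^{-i}),\qquad \sigma_i=r_i-r_{i+1},\qquad N_i=|\log\varepsilon_i|/\sigma_i.
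$$

Then $N_i\le4|\log\varepsilon_i|^3/r$. Suppose we have reached $A_ie^{f_i}$ with $|f_i|_{r_i}\le\varepsilon_i$, and that $N_i<L$.

The rotation number is $\frac12$-Hölder at constant matrices [18]. That of $A_i$ is therefore within $C\varepsilon_i^{1/2}\ll N_i^{-3}$ of $\rho$. For $0<|l|\le N_i$, it follows that the three eigenvalues of $e^{il\alpha}\mathrm{Ad}(A_i^{-1})-1$ have modulus at least $c|l|^{-3}$. (If $A_i$ has real eigenvalues, use $\|l\alpha\|\ge c_1/|l|$.) By Cramer's rule, the inverse has norm at most $C|l|^9$.

We can thus solve

$$
A_i^{-1}\Gamma(\theta+\alpha)A_i-\Gamma(\theta)=\sum_{0<|l|\le N_i}\hat f_i(l)e^{il\theta},\qquad |\Gamma|_{r_{i+1}}\le C\sigma_i^{-10}\varepsilon_i.
$$

The omitted Fourier tail is $O(\varepsilon_i^2/\sigma_i)$. Conjugation by $e^\Gamma$ preserves $\rho$ and gives $A_{i+1}=A_ie^{\hat f_i(0)}$, with

$$
|f_{i+1}|_{r_{i+1}}\le C\sigma_i^{-20}\varepsilon_i^2\le\varepsilon_{i+1}.
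$$

Stop at the first $i$ with $N_i\ge L$, where $|\log\varepsilon_i|\ge(rL/4)^{1/3}$. If $L=\infty$, pass to the limit. Summing the increments gives the bounds on $B$ and $A'$. ∎

*Proof of Lemma 4.* If $B$ conjugates $A$ to a constant, then $T(\theta)=\pm B(\theta+\pi)B(\theta)^{-1}$ satisfies (8). Conjugation by $B_0$ already brings $A$ within $C\delta$ of a constant on a fixed strip of width $r$, and it preserves $\rho$.

If $\rho\in\mathcal D$, Lemma 6 with $L=\infty$ gives $B=B_0B_1$ with $B_1\to1$ as $\delta\to0$. Hence $T\to T^0$. The resulting constant matrix has rotation number $\rho\in(0,\pi)$, so it is elliptic. Applying $B$ to an eigenvector gives (4).

Now let $\rho=\|q\alpha\|$, and choose $j=\pm q$ with $j\alpha\equiv\rho$ modulo $2\pi$. As $\delta\to0$, we have $\rho\to0$ and hence $q\to\infty$. For $0<|l|<q$,

$$
\|2\rho-l\alpha\|\ge\max\Big(\frac{c_1}{|l|}-\frac{2c_2}q,\ \frac{c_1}{3q}\Big)\ge\frac\kappa{|l|},
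$$

provided $\kappa$ was chosen small enough. Lemma 6 with $L=q$ gives $B_1\to1$ and a cocycle $A'e^{f'}$ with $|f'|_{r/2}\le e^{-cq^{1/3}}$.

Since $\rho\ge c_1/q$, the matrix $A'$ is elliptic. Let $\mathsf R_\xi$ denote rotation by $\xi$. There is $P\in SL(2,\mathbb R)$ with $P^{-1}A'P=\mathsf R_\xi$, where $\|P\|^2\le Cq$ and $|\xi-\rho|\le Ce^{-cq^{1/3}/2}$.

Conjugate further by $P\,\mathsf R_{j\theta}$. On the strip of width $1/q$, the result is within $e^{-c'q^{1/3}}$ of the identity, and its rotation number is zero. Lemma 6, with this strip and $L=\infty$, reduces it to a constant by a conjugacy $B_2=1+O(e^{-c'q^{1/3}/2})$.

Take $B=B_0B_1P\,\mathsf R_{j\theta}B_2$ and $T(\theta)=(-1)^qB(\theta+\pi)B(\theta)^{-1}$. Since $\mathsf R_{j(\theta+\pi)}=(-1)^q\mathsf R_{j\theta}$, the rotations cancel, and

$$
\|T-T^0\|_\infty\le C\big(\|B_1-1\|_\infty+\|P\|^2\|B_2-1\|_\infty\big)\to0.\qquad∎
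$$

## References

[1] J. Li, R.-L. Chu, J. K. Jain and S.-Q. Shen, Phys. Rev. Lett. **102**, 136806 (2009).

[2] C. W. Groth *et al.*, Phys. Rev. Lett. **103**, 196805 (2009).

[3] Y. Kuno, arXiv:1905.11849.

[4] Y. Hatsugai and M. Kohmoto, Phys. Rev. B **42**, 8282 (1990).

[5] Y. Fu, J. H. Wilson and J. H. Pixley, Phys. Rev. B **104**, L041106 (2021).

[6] T. S. Gonçalves *et al.*, arXiv:2212.08024.

[7] M. F. Madeira and P. D. Sacramento, arXiv:2212.00407.

[8] B. Burgess and N. Cooper, arXiv:2611.37531.

[9] F.-M. Meng and Q.-B. Zeng, arXiv:2606.07274.

[10] G. Bal, arXiv:2610.38150.

[11] G. Panati, C. Rojas-Molina and V. Rossi, arXiv:2604.27194.

[12] V. Mastropietro, arXiv:2003.01499; M. Gallone and V. Mastropietro, arXiv:2304.01736; F. Caragiulo, V. Mastropietro and M. Porta, arXiv:2410.03946.

[13] S. L. Sondhi and K. Yang, Phys. Rev. B **63**, 054430 (2001); C. L. Kane, R. Mukhopadhyay and T. C. Lubensky, Phys. Rev. Lett. **88**, 036401 (2002).

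[14] W. DeGottardi, D. Sen and S. Vishveshwara, Phys. Rev. Lett. **110**, 146404 (2013).

[15] J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).

[16] A. Avila and R. Krikorian, Ann. Math. **164**, 911 (2006).

[17] A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010).

[18] L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992).

[19] A. Avila and D. Damanik, Invent. Math. **172**, 439 (2008).

[20] J. Moser and J. Pöschel, Comment. Math. Helv. **59**, 39 (1984).

[21] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, 1998), Chap. III.

[22] E. I. Dinaburg and Ya. G. Sinai, Funct. Anal. Appl. **9**, 279 (1975).
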